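# A short proof that stable commutator length is continuous on big mapping class groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Field, Patel and Rasmussen proved that, for a large class of infinite-type surfaces, the commutator subgroup of the mapping class group is open and stable commutator length is continuous on it. We give a short proof of their theorem under its original hypotheses. It does not use the Mann–Rafi classification of locally coarsely bounded mapping class groups, the theory of self-similar and stable end spaces, or Bavard duality.

## 1. Introduction

Let $S$ be a connected orientable surface of infinite type without boundary, and let $G=\mathrm{Map}(S)$, a Polish group. A subset of $G$ is *coarsely bounded* (CB) if it has finite diameter in every compatible left-invariant metric on $G$. The group is *locally CB* if some neighbourhood of the identity is CB. For $g\in[G,G]$, let $\mathrm{cl}(g)$ be the least number of commutators with product $g$, and let $\mathrm{scl}(g)=\lim_n \mathrm{cl}(g^n)/n$. A *puncture* is an isolated planar end.

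**Theorem** (Field–Patel–Rasmussen [FPR, Theorem 1.1]). *Assume that $G$ is locally CB and that every equivalence class of maximal ends of $S$ is infinite, except possibly for finitely many punctures. Then $\mathrm{scl}$ is continuous on $[G,G]$. Moreover, $[G,G]$ is open and closed in $G$, and hence Polish.*

### Previous proofs

The proof in [FPR] has three stages.

1. The Mann–Rafi classification of locally CB mapping class groups [MR1, Theorem 5.7] splits the end space into self-similar sets and some leftover sets.
2. The theory of stable neighbourhoods [MR1, §§4–5] shows that each self-similar set, other than a puncture, splits into two copies of itself. Repeated splitting produces shift maps. Together with a separate argument for the leftover sets, these bound $\mathrm{cl}$ near the identity.
3. Bavard duality converts this bound into continuity of $\mathrm{scl}$, following Bowden–Hensel–Webb [BHW].

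Malestein and Tao [MT] independently developed the main tool of stage 2 for uniformly self-similar surfaces. Vlamis [V, Theorem 13.1] extended openness of the commutator subgroup to homeomorphism groups and non-orientable surfaces. His theorem assumes that the surface is a connected sum of a finite-type surface and finitely many perfectly self-similar ones. Obtaining that decomposition from the hypotheses above is [FPR, Lemma A.1], which again uses the classification and stable neighbourhoods.

### What is new

The contribution is a proof that bypasses this structure theory. We never show that an end space splits into copies of itself, and there are no leftover sets. The argument runs as follows.

If the powers of a Dehn twist form a CB set, then its curve can be pushed to infinity. Apply this to the boundary of a small neighbourhood $U$ of an end. *Both* sides of that curve contain a translate of $U$, so translates of $U$ converge to some end. They then converge to every end in its orbit, which is infinite. This gives enough disjoint translates to write any homeomorphism supported in $U$ as a commutator. Continuity of $\mathrm{scl}$ follows from a single group identity, without quasimorphisms.

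The individual devices have precedents. Lemma 1 is an annular version of the length-function argument in [MR1, §2]. Curves that can be pushed to infinity, and related length functions, are studied for stable surfaces by Bar-Natan, Qing and Rafi [BQR]. The infinite product in Lemma 3 is Anderson's trick [A], used in this setting by Calegari [C] and in [FPR, MT, V]. Building a shift from two families of swaps is folklore. Comparing $k$-th powers of nearby elements is the idea used in [BHW, FPR].

Sections 2–4 contain the whole proof. Section 5 recovers the other two theorems of [FPR] by the same method.

## 2. Conventions and standard facts

Let $H=\mathrm{Homeo}^+(S)$ and let $E$ be the space of ends. The group $H$ acts on the compact metrizable space $S\cup E$. A *translate* of a set is its image under an element of $H$. A homeomorphism is *supported in* a set if it is the identity outside that set. An infinite product of homeomorphisms with disjoint, locally finite supports is a homeomorphism.

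**Pieces.** A *piece* is a connected noncompact subsurface, closed as a subset of $S$, whose boundary is one circle. A piece contained in a once-punctured disc is itself a once-punctured disc.

Fix an exhaustion of $S$ by compact connected subsurfaces $K_n\subset\operatorname{int}K_{n+1}$ such that $S\setminus\operatorname{int}K_n$ is a finite disjoint union of pieces. We call these the *level-$n$ pieces*. For $x\in E$, let $N_n(x)$ be the level-$n$ piece having $x$ as an end. These pieces, with their ends added, form a neighbourhood basis at $x$.

Let $V_n\le G$ consist of the classes of homeomorphisms that fix $K_n$ pointwise. The $V_n$ are open subgroups and form a neighbourhood basis at the identity.

**Swaps.** Let $X,Y$ be disjoint pieces in the interior of a connected subsurface $R$, and let $\phi:X\to Y$ be an orientation-preserving homeomorphism. Then some element of $H$ supported in $\operatorname{int}R$ exchanges $X$ and $Y$. Indeed, join $X$ to $Y$ by an arc in $\operatorname{int}R$. A regular neighbourhood of the union consists of $X$, $Y$ and a pair of pants. Use $\phi$ on $X$, $\phi^{-1}$ on $Y$, and a half twist on the pants.

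**The hypothesis on ends.** In the Mann–Rafi preorder, $x\preccurlyeq y$ means that every neighbourhood of $y$ in $E$ contains a clopen copy of a neighbourhood of $x$, respecting nonplanar ends. Equivalently, $y\in\overline{Hx}$ [MR2, §§1–2]. (By the classification of surfaces, distinct locally homeomorphic ends lie in disjoint homeomorphic pieces, which can be swapped.)

If the orbit $Hx$ is finite, then $\{y:x\preccurlyeq y\}=Hx$, so $Hx$ is a finite class of maximal ends. The hypothesis on ends therefore gives the following, which is all we use of it.

> $(\ast)$ Every end that is not a puncture has infinite $H$-orbit.

**Twisting.** A simple closed curve is *essential* if it bounds neither a disc nor a once-punctured disc. Two essential curves *cross* if their geometric intersection number $i(\cdot,\cdot)$ is positive.

For curves $\alpha,\beta$ crossing $c$, let $d_c(\alpha,\beta)$ be their usual annular distance. To define it, take the lifts of $\alpha$ and $\beta$ that join the two boundary circles of the compactified annular cover of $c$. Then $d_c(\alpha,\beta)$ is the diameter of this set of arcs, where the distance between distinct arcs is one plus their intersection number. We use three elementary facts [MM, §2.4; FLM, §2].

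* **(T1)** $d_c$ is symmetric and satisfies the triangle inequality, and $d_{gc}(g\alpha,g\beta)=d_c(\alpha,\beta)$ for $g\in G$.
* **(T2)** $d_c(\alpha,\beta)\le i(\alpha,\beta)+2$.
* **(T3)** $d_c(\alpha,T_c^k\alpha)\to\infty$ as $k\to\infty$, where $T_c$ is the Dehn twist about $c$.

These are usually stated for finite-type surfaces. They hold on $S$ because $d_c(\alpha,\beta)$ and $i(\alpha,\beta)$ can be computed in any sufficiently large $K_n$.

## 3. Three lemmas

**Lemma 1.** *Let $c$ be an essential curve such that $\langle T_c\rangle$ is CB in $G$. Then for every $n$, some translate of $c$ misses $K_n$.*

*Proof.* Suppose this fails for some $n$, and hence for all larger $n$. Take $n$ large and choose a finite set $\mu$ of essential curves filling $K_n$. An essential curve that crosses no member of $\mu$ can be isotoped off $K_n$. So every curve in the orbit $Gc$ crosses a member of $\mu$. By invariance of $Gc$, it also crosses a member of $g\mu$ for every $g\in G$.

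For $g,h\in G$, put $\rho(g,h)=0$ if $g\mu=h\mu$, and otherwise put
$$
\rho(g,h)=\sup\{\,d_b(\alpha,\beta)\;:\; b\in Gc,\ \ \alpha\in g\mu \text{ and }\beta\in h\mu\text{ both cross } b\,\}.
$$
This is finite by (T2). By (T1) it is a left-invariant pseudometric. For the triangle inequality, note that any third translate of $\mu$ also contains a curve crossing $b$. The pseudometric is continuous, since each coset $gV_n$ has diameter zero. Thus if $\delta$ is a compatible left-invariant metric on $G$, so is $\delta+\rho$.

Choose $\alpha\in\mu$ crossing $c$. By (T3), for large $k$ we have $T_c^k\mu\neq\mu$ and
$$
\rho(1,T_c^k)\ge d_c(\alpha,T_c^k\alpha)\longrightarrow\infty .
$$
This contradicts coarse boundedness. ∎

For a piece $U$, define
$$
\Lambda(U)=\{y\in E:\ \text{every neighbourhood of $y$ in $S\cup E$ contains a translate of }U\}.
$$
This set is $H$-invariant.

**Lemma 2.** *Under the hypotheses of the Theorem, there is an $n$ such that every level-$n$ piece $U$ either is a once-punctured disc or has $\Lambda(U)$ infinite.*

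*Proof.* By $(\ast)$, every end $x$ is a puncture or is moved by some element of $H$. So for large $m$, the piece $N_m(x)$ is a once-punctured disc or is disjoint from one of its translates. Both properties pass to smaller pieces. By compactness of $E$, for all large $n$ every level-$n$ piece has one of the two properties. Fix such an $n$, large enough that $V_n$ is CB.

Let $U$ be a level-$n$ piece that is not a once-punctured disc, and let $c=\partial U$. *Each of the two closed sides of $c$ contains a translate of $U$.* In particular, $c$ is essential. Also $\langle T_c\rangle\subset V_n$, so Lemma 1 gives, for each $m$, a translate of $c$ that misses $K_m$. Since $K_m$ is connected, one closed side of this translate misses $K_m$. Hence some translate $U_m$ of $U$ misses $K_m$.

Choose an end $y_m$ of $U_m$, and let $y$ be a subsequential limit of $(y_m)$. Given $k$, there is $m\ge k$ such that $y_m$ is an end of $N_k(y)$. Since $U_m$ is connected and misses $K_k$, it lies in $N_k(y)$. Thus $y\in\Lambda(U)$.

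The end $y$ is not a puncture, because $U$ is not a once-punctured disc. So $\Lambda(U)$ contains the orbit $Hy$, which is infinite by $(\ast)$. ∎

**Lemma 3.** *Let $U$ be a piece, let $z$ be an accumulation point of $\Lambda(U)$, and let $W=N_m(z)$ for some $m$. Then $W$ contains a translate $U_0$ of $U$ such that every $g\in H$ supported in $U_0$ is a commutator of two elements of $H$ supported in $W$.*

*In particular, if $\Lambda(U)$ is infinite, then every element of $H$ supported in $U$ is a commutator.*

*Proof.* Since $z$ is an accumulation point, we can choose a subsequence $W=W_0\supset W_1\supset\cdots$ of the pieces $N_k(z)$ such that each
$$
R_j=W_j\setminus\operatorname{int}W_{j+1}
$$
has an end in $\Lambda(U)$. Then $\operatorname{int}R_j$ contains a translate $U_j$ of $U$. The subsurfaces $R_j$ are connected and form a locally finite family.

Let $s_j$ be a swap of $U_j$ and $U_{j+1}$ supported in the interior of $R_j\cup R_{j+1}$. Set
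$$
t=(s_0s_2s_4\cdots)(s_1s_3s_5\cdots).
$$
Within each bracket the supports are disjoint and locally finite. So $t$ is an element of $H$ supported in $W$, and it acts by
$$
\cdots\to U_4\to U_2\to U_0\to U_1\to U_3\to\cdots .
$$
The sets $t^k(U_0)$, $k\ge0$, are therefore disjoint and locally finite. For $g$ supported in $U_0$, the product
$$
v=\prod_{k\ge0}t^kgt^{-k}
$$
is an element of $H$ supported in $W$. It satisfies $v=g\cdot tvt^{-1}$, so $g=vtv^{-1}t^{-1}$.

For the last assertion, an infinite subset of $E$ has an accumulation point, and an element supported in $U$ is conjugate to one supported in $U_0$. ∎

## 4. Proof of the Theorem

Take $n$ from Lemma 2, and let $C$ be the number of level-$n$ pieces. A homeomorphism fixing $K_n$ pointwise is a product of $C$ homeomorphisms, one supported in each piece. A factor supported in a once-punctured disc is isotopic to the identity by the Alexander trick. Every other factor is a commutator by Lemma 3. Hence
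$$
V_n\subset[G,G]\qquad\text{and}\qquad \mathrm{cl}\le C\ \text{ on } V_n .
$$
So $[G,G]$ is an open subgroup. Its complement is a union of open cosets, so it is also closed, and therefore Polish.

Now fix $g\in[G,G]$ and $k\ge1$. The elements $h\in[G,G]$ for which $u=h^kg^{-k}$ lies in $V_n$ form an open neighbourhood of $g$. For such an $h$ and any $m\geq 1$,
$$
h^{km}=(ug^k)^m=\Big(\prod_{j=0}^{m-1}g^{kj}\,u\,g^{-kj}\Big)\,g^{km}.
$$
Commutator length is subadditive and invariant under conjugation and inversion. Therefore
$$
|\mathrm{cl}(h^{km})-\mathrm{cl}(g^{km})|\le mC.
$$
Dividing by $km$ and letting $m\to\infty$ gives
$$
|\mathrm{scl}(h)-\mathrm{scl}(g)|\le C/k .
$$
Since $k$ was arbitrary, $\mathrm{scl}$ is continuous at $g$. ∎

## 5. The companion theorems

This section is not needed for the Theorem. Part (a) below is [FPR, Theorem 1.3]. Part (b) contains [FPR, Theorem 1.4] and does not need the tameness assumption made there.

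**Proposition.** *Assume the hypotheses of the Theorem.*

*(a) There is an open subgroup of $G$ on which $\mathrm{cl}\le2$.*

*(b) The group $G/[G,G]$ is discrete. If $G$ is generated by a CB set, then $G/[G,G]$ is finitely generated.*

*Proof.* (a) Take $n$ from Lemma 2, and let $U^1,\dots,U^r$ be the level-$n$ pieces that are not once-punctured discs. The set of accumulation points of $\Lambda(U^i)$ is nonempty, is $H$-invariant, and contains no puncture. By $(\ast)$ it is infinite. So we can choose accumulation points $p_i,q_i$ of $\Lambda(U^i)$ with all $2r$ points distinct. Choose $m\ge n$ so that the $2r$ pieces $P_i=N_m(p_i)$ and $Q_i=N_m(q_i)$ are distinct.

By the Alexander trick, each element of $V_m$ has a representative supported in the level-$m$ pieces inside $\bigcup_i U^i$. Write this representative as $ww'$, where $w'$ is supported in $\bigcup_i P_i$ and $w$ is supported in the remaining pieces $X_1,\dots,X_l$. We show that $w$ is a commutator. The same argument, with the $Q_i$ in place of the $P_i$, applies to $w'$.

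Let $f_i(U^i)\subset P_i$ be the translate supplied by Lemma 3. For $X_j\subset U^i$, put $Y_j=f_i(X_j)$. The $2l$ pieces $X_j,Y_j$ are pairwise disjoint. For each $j$, swap $X_j$ with $Y_j$ in the complement of the other $2l-2$ pieces, which is connected. The product of these swaps conjugates $w$ to $w_1\cdots w_r$, where $w_i$ is supported in $f_i(U^i)$.

By Lemma 3, $w_i=[v_i,t_i]$ with $v_i,t_i$ supported in $P_i$. The $P_i$ are disjoint, so
$$
w_1\cdots w_r=[\,v_1\cdots v_r,\ t_1\cdots t_r\,].
$$
Hence $\mathrm{cl}\le 2$ on $V_m$.

(b) The quotient by an open normal subgroup is discrete. Rosendal's criterion (see [MR1, §2]) says that if $A$ is CB and $V$ is a neighbourhood of the identity, then $A\subset(FV)^k$ for some finite set $F$ and some $k$. Apply it to a CB generating set $A$ and to $V=[G,G]$. The image of $F$ then generates $G/[G,G]$. ∎
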